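# The Lüroth problem for the supersingular locus

Claude

*Autonomous unpublished manuscript*

## Introduction

We study the irreducible components of the moduli space of principally polarized supersingular abelian varieties of dimension $g$ in characteristic $p$. Li and Oort determined their dimension, $\lfloor g^2/4\rfloor$, and their number [8]. The question here is which of them are rational, and which are unirational.

For $g=2$ the components are rational curves, by Moret-Bailly [10] and Katsura–Oort [6]. For $g=3$ they are described by ruled surfaces over the Fermat curve of degree $p+1$ [7]. For $g=4$ there are explicit models [8], [3]. These are fibered over a Fermat surface, which is unirational by a theorem of Shioda [15]. For larger $g$ we know of no answer in the literature.

We answer the question for every $g$ and every $p$, in the presence of a level structure:

- *If $g$ is even, every component is unirational*, even by a purely inseparable map (Section 5).
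- *If $g\ge 3$ is odd, no component is unirational.* Each one dominates a product of $(g-1)/2$ Fermat curves (Section 6).
- *If $g\ge 3$, no component is separably unirational.* So a component is rational if and only if $g\le 2$ (Section 4).

In particular, for even $g\geq 4$ all components are unirational and not rational. Without a level structure our results are less complete; they are in Section 7.

The proofs use a generator of the Dieudonné module at the generic point. Its leading term is a point of a Deligne–Lusztig variety of Coxeter type [1], [9]. Up to inseparable maps, a component is birational to the product of this variety with an affine space. This reduction is close to the descriptions in [8, §7], [16], [17] and [4], and Section 2 gives a direct proof of the form we need.

The reduction cannot detect rationality, since it forgets inseparable extensions. To recover them we construct a smooth projective variety $B$ of flags, whose tangent bundle is a sum of line bundles. The coordinates and the Cayley–Hamilton identity of [13] then show that each component maps *separably* to $B$. Unirationality for even $g$ comes from the Euclidean algorithm for additive polynomials.

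## 1. Definitions and notation

(1.1) Let $k$ be an algebraically closed field of characteristic $p$. We assume $g\ge2$ (for $g=1$ the components are points), and write
$$q=p^2,\qquad m=\lfloor g/2\rfloor,\qquad d=\lfloor g^2/4\rfloor,\qquad r=d-m=\lfloor (g-1)^2/4\rfloor .$$
The perfect closure of a field $K$ is $K^{\rm perf}$. A variety $S$ is *unirational* if there is a dominant rational map from a projective space to $S$. It is *separably unirational* if this map can be chosen separable.

(1.2) Let $N\ge3$ be prime to $p$. Let $\mathcal A_{g,N}$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $g$ with a level-$N$ structure. Let $\mathcal S_{g,N}$ be its supersingular locus, with the reduced structure. We use the following three facts.

- Every irreducible component of $\mathcal S_{g,N}$ has dimension $d$, and the $a$-number at its generic point is $1$ [8, 4.9].
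- Over an algebraically closed field, an abelian variety of dimension $g$ with $a$-number $g$ is a product of supersingular elliptic curves [12].
- An automorphism of a polarized abelian variety which fixes a level-$N$ structure is the identity [11, §21].

*From here on, $S$ is an irreducible component of $\mathcal S_{g,N}$, and $K=k(S)$.*

(1.3) *Dieudonné modules.* Let $\Omega\supset k$ be algebraically closed, and let $W=W(\Omega)$, with Frobenius $\sigma$. Dieudonné modules are covariant, with $F$ being $\sigma$-linear, $V$ being $\sigma^{-1}$-linear, and $FV=VF=p$. The $a$-number of $M$ is $\dim M/(F,V)M$. A principal polarization gives a perfect alternating pairing on $M$ with
$$\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma .$$
The dual of a lattice $\Lambda\subset M[1/p]$ is written $\Lambda^\vee$.

(1.4) *Superspecial lattices.* Put $\tau=V^{-1}F$. If $M$ is supersingular, then $\Lambda=\sum_{i\in\mathbb Z}\tau^iM$ is a lattice, which we call the *hull* of $M$. It satisfies $F\Lambda=V\Lambda$, so its $a$-number is $g$.

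The lattice $\Lambda$ is generated by $\tau$-fixed vectors. Choose $\tau$-fixed vectors $e_1,\dots,e_g$ which give a basis of $\Lambda/F\Lambda$. The $e_i$ and $Fe_i$ then form a basis of $\Lambda$. Let $\sigma$ act on $\Lambda$ through the coordinates in this basis. Let $\Pi$ be the $W$-linear map with $\Pi e_i=Fe_i$ and $\Pi Fe_i=pe_i$. Then
$$F=\Pi\sigma,\qquad V=\Pi\sigma^{-1},\qquad \tau=\sigma^2,\qquad \Pi^2=p,\qquad \Pi\sigma=\sigma\Pi .$$
Using $\Pi^n$, we identify $\mathrm{gr}^n=\Pi^n\Lambda/\Pi^{n+1}\Lambda$ with $\Omega^g$. The class of $v\in\Lambda$ in $\mathrm{gr}^0$ is written $\bar v$.

(1.5) *General vectors.* We call $w\in\Omega^n$ *general* if its coordinates are linearly independent over $\mathbb F_q$. By the Moore determinant, this holds if and only if $w,\sigma^2w,\dots,\sigma^{2n-2}w$ form a basis. Any $n$ consecutive vectors $\sigma^{2i}w$ then form a basis. Deleting coordinates from a general vector, or applying $\sigma$, gives a general vector.

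For general $w\in\Omega^g$ and $0\le i\le g$ we put
$$U_i(w)=\operatorname{span}\,(\sigma^{1-i}w,\ \sigma^{3-i}w,\ \dots,\ \sigma^{i-1}w).$$
This space has dimension $i$, and it projects isomorphically onto the first $i$ coordinates.

## 2. The function field up to inseparable extensions

In (2.1)–(2.3), $M$ is a principally polarized supersingular Dieudonné module with $a$-number $1$, and $\Lambda$ is its hull. Every $v\in M\setminus(F,V)M$ generates $M$ as a Dieudonné module.

(2.1) **Lemma.** *Let $v$ be a generator of $M$. Then $\bar v$ is general. For $0\le n\le g-1$ we have $M\cap\Pi^n\Lambda=(F,V)^nM$, and the image of this module in $\mathrm{gr}^n$ is $U_{n+1}(\bar v)$. Moreover*
$$\Lambda^\vee=\Pi^{g-1}\Lambda\subset M .$$

*Proof.* The vectors $\tau^i\bar v$ span $\mathrm{gr}^0$, so $\bar v$ is general.

The space $(F,V)^nM/(F,V)^{n+1}M$ is spanned by the $n+1$ elements $F^iV^{n-i}v$. For $n\le g-1$ their images in $\mathrm{gr}^n$ form a basis of $U_{n+1}(\bar v)$. The second assertion follows by induction on $n$. For $n\ge g-1$ these images span $\mathrm{gr}^n$, so $\Pi^{g-1}\Lambda\subset M$.

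For $n\le g-2$ the space $U_{n+1}(\bar v)$ contains no nonzero $\tau$-stable subspace. Otherwise, applying a suitable power of $\tau$ to a nonzero vector in that subspace, we would find $\sigma^{n+2}\bar v\in U_{n+1}(\bar v)$, against (1.5). Hence $\Pi^{g-1}\Lambda$ is the largest $\tau$-stable lattice in $M$. Since $M=M^\vee$, that lattice is $\Lambda^\vee$. $\square$

(2.2) *The graded pairings.* By (2.1) we have $(\Pi^n\Lambda)^\vee=\Pi^{g-1-n}\Lambda$ for all $n$. Therefore
$$b_n(\bar x,\bar y)=p\,\langle \Pi^nx,\ \Pi^{g-2-n}y\rangle \bmod p$$
is a perfect bilinear form on $\Omega^g$.

Suppose $|i|\le g-2-n$ and $i\equiv g-n \pmod 2$. Then $\Pi^{g-2-n}\sigma^iv$ is a monomial in $F$ and $V$ applied to $v$, so it lies in $M$. For such $i$, and $0\le n\le g-2$, we obtain
$$b_n\big(U_{n+1}(\bar v),\ \sigma^i\bar v\big)=0. \tag{1}$$

The matrix $(\beta_{ij})$ of $b_0$ has entries in $\mathbb F_q$, and $\beta_{ij}=-\beta_{ji}^{\sigma^g}$. If $g$ is even, $b_0$ is the reduction of $p^{m}\langle\ ,\ \rangle$, so it is alternating. If $g$ is odd, a nonzero scalar multiple of the matrix is hermitian for $\mathbb F_q/\mathbb F_p$.

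We can thus choose the $e_i$ in such a way that $b_0$ is a scalar multiple of the form $b$ given by
$$b\big((x,y),(x',y')\big)=x\cdot y'-y\cdot x'\qquad (g=2m),$$
$$b\big((x,y,z),(x',y',z')\big)=x\cdot y'+y\cdot x'+zz'\qquad (g=2m+1).$$
Here $x,y,x',y'$ have $m$ coordinates each. Note that $b$ is defined over $\mathbb F_p$.

By (1), the vector $w=\bar v$ satisfies
$$b(w,\sigma^jw)=0\qquad\text{for } |j|\le g-2,\quad j\equiv g\pmod 2. \tag{2}$$
These conditions reduce to the $g-1-m$ equations with $j>0$. Their differentials $b(dw,\sigma^jw)$ are independent when $w$ is general. So *the general solutions of* (2) *form a smooth locally closed subscheme of $\mathbb P^{g-1}$ of pure dimension $m$.*

(2.3) *Parameters.* Every element of $\Lambda$ has a unique expansion $\sum_{n\ge0}\Pi^n[v_n]$ with $v_n\in\Omega^g$. Here $[\ ]$ is the coordinatewise Teichmüller lift with respect to the $e_i$.

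By (2.1) and (1.5), $M$ has a unique generator
$$v=\sum_{n=0}^{g-2}\Pi^n[v_n]$$
such that the first coordinate of $v_0$ is $1$, and the first $n+1$ coordinates of $v_n$ vanish for $n\ge1$. Indeed, after scaling a generator we may change $v_n$ successively by arbitrary elements of $U_{n+1}(v_0)$. We call $v$ the *normalized generator*.

Define
$$u_{n,i}=b_n(v_n,\sigma^iv_0)\qquad\text{for } 1\le n\le g-2,\quad -(g-2-n)\le i\le0,\quad i\equiv g-n\pmod 2 .$$
The number of these elements is $\sum_{n=1}^{g-2}\lfloor (g-n)/2\rfloor=r$.

**Lemma.** *For a given $\Lambda$ with its pairing, $M$ is determined by $v_0$ and the $u_{n,i}$.*

*Proof.* Let $M$ and $M'$ have the same data, and let $v$ and $v'$ be their normalized generators. Assume that $v'-v=\Pi^nz$ with $z\in\Lambda$ and $1\le n\le g-2$. We show that $\delta=\bar z=v'_n-v_n$ is zero.

Consider the $g-1-n$ linear forms
$$\ell_i=b_n(-,\sigma^iv_0),\qquad |i|\le g-2-n,\quad i\equiv g-n \pmod 2.$$
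They are independent, so by (1) their common kernel is $U_{n+1}(v_0)$. By hypothesis $\ell_i(\delta)=0$ for $i\le0$.

Let $j>0$ be in the given range, and write $n+j=g-2-2c$ with $c\ge0$. The element
$$\langle v',F^jv'\rangle-\langle v,F^jv\rangle=\langle \Pi^nz,F^jv\rangle-\langle \Pi^nz,V^jv'\rangle^{\sigma^j}$$
lies in $W$. Multiply it by $p^{c+1}$ and reduce modulo $p$. This gives
$$\ell_j(\delta)=\ell_{-j}(\delta)^{p^j}=0.$$
So $\delta\in U_{n+1}(v_0)$. The first $n+1$ coordinates of $\delta$ vanish, hence $\delta=0$. By induction $v=v'$. $\square$

(2.4) Now take $\Omega=\overline K$, and let $M$ be the Dieudonné module of the generic abelian variety $X$ over $\overline K$. Its hull defines a $p$-power isogeny $X\to A_{\overline K}$, where $A$ is a product of supersingular elliptic curves over $k$.

The level structure and a multiple of the polarization of $X$ pass to $A_{\overline K}$. They are defined over $k$, because $k$ is algebraically closed. The $\tau$-fixed vectors $e_i$ are also defined over $k$. Let $v_0$ be as in (2.3), and number the $u_{n,i}$ as $u_1,\dots,u_r$.

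**Proposition.** *We have*
$$K^{\rm perf}=k(v_0,u_1,\dots,u_r)^{\rm perf}.$$
*The field $k(v_0)$ has transcendence degree $m$ over $k$, and $u_1,\dots,u_r$ are algebraically independent over $k(v_0)$.*

*Proof.* The group $\mathrm{Aut}(\overline K/k)$ acts on $\Lambda=\mathbb D(A)\otimes W(\overline K)$. Let $\gamma$ be an element of this group.

The lattice $M$ determines $X$ together with its polarization and level structure. So if $\gamma M=M$, then $\gamma$ fixes the moduli point of $X$, which means that it fixes $K$ pointwise.

Conversely, suppose $\gamma$ fixes $K$ pointwise. The resulting isomorphism between $X$ and its conjugate respects the hulls. It therefore induces an automorphism of $A$ which preserves the polarization and the level structure. This automorphism is the identity by (1.2), so $\gamma M=M$.

On the other hand, by (2.3) we have $\gamma M=M$ if and only if $\gamma$ fixes $v_0$ and all the $u_i$. Taking fixed fields gives the first assertion. The field $K$ has transcendence degree $m+r$, while that of $k(v_0)$ is at most $m$ by (2.2). The remaining assertions follow. $\square$

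## 3. A variety of flags

(3.1) *Definition.* Consider tuples $U=(U_1,\dots,U_m)$ of subspaces of $k^g$ with $\dim U_i=i$. Put $U_0=0$ and $U_{m+1}=U_{g-m-1}^\perp$, the orthogonal complement being taken for $b$.

Let $G$ be the variety of those tuples for which
$$U_{i-1}\subset U_{i+1}\qquad(1\le i\le m),$$
and for which moreover $U_m=U_m^\perp$ if $g$ is even. For even $g$ this is a product of two varieties of isotropic flags, one for each parity of the index. For odd $g$ it is the variety of partial flags
$$\cdots\subset U_{m-3}\subset U_{m-1}\subset U_m^\perp\subset U_{m-2}^\perp\subset\cdots .$$
So $G$ is smooth, projective, and defined over $\mathbb F_p$.

Write $\sigma U_i$ for the Frobenius pull-back of the tautological subbundle $U_i$. We define $B\subset G$ to be the closed subscheme given by
$$\sigma U_{i-1}\subset U_i\subset\sigma U_{i+1}\qquad(1\le i\le m).$$

(3.2) **Proposition.** *The scheme $B$ is smooth and projective of pure dimension $m$, and*
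$$T_B=\bigoplus_{i=1}^m\mathcal Hom\big(U_i/\sigma U_{i-1},\ \sigma U_{i+1}/U_i\big).$$
*If $g\ge3$, then $\omega_B\cong H^{\otimes(p-2)}\otimes H'$, with $H$ very ample and $H'$ globally generated. In particular $\omega_B$ is then globally generated.*

*Proof.* We use transversality to the graph of Frobenius, as in [1]. Let $\Gamma\subset G\times G$ be the scheme of pairs $(U,U')$ with $U'_{i-1}\subset U_i\subset U'_{i+1}$ for $1\le i\le m$.

For a fixed $U'\in G$, each $U_i$ varies in a projective line, and every choice of the $U_i$ gives a point of $G$. Indeed, $U_{i-1}\subset U'_i\subset U_{i+1}$ for $1\le i\le m$; for $i=m$ the second inclusion is obtained by taking orthogonal complements. If $g$ is even, every $m$-dimensional space between $U'_{m-1}$ and $U_{m-1}'^{\perp}$ is Lagrangian. So the second projection $\Gamma\to G$ is a $(\mathbb P^1)^m$-bundle.

The scheme $B$ is the inverse image of $\Gamma$ under $(\mathrm{id},\mathrm{Frob}):G\to G\times G$. The differential of this map has image $T_G\times0$, so the map is transversal to $\Gamma$. Hence $B$ is smooth of dimension $m$, and $T_B$ is the relative tangent bundle of $\Gamma\to G$. This is the stated formula.

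Let $h_i$ be the class of $\det U_i^{-1}$. Then $h_0=0$ and $h_{m+1}=h_{g-m-1}$, and the canonical class of $B$ is
$$\sum_{i=1}^m\big(p\,h_{i-1}+p\,h_{i+1}-2h_i\big).$$
If $m\ge2$, each of $h_1,\dots,h_m$ occurs among the $h_{i\pm1}$. This also holds for $g=3$, where $h_2=h_1$. So for $g\geq 3$ each of $h_1,\dots,h_m$ has coefficient at least $p-2$. These classes are globally generated, and their sum is very ample. $\square$

(3.3) Let $w$ be a general solution of (2). The equations (2) say that $U_i(w)^\perp=U_{g-i}(w)$ for all $i$. The inclusions in (3.1) are then clear from the definition of $U_i(w)$. So
$$U(w)=\big(U_1(w),\dots,U_m(w)\big)$$
is a point of $B$. It depends only on the line spanned by $w$.

## 4. Rationality

(4.1) *Local coordinates.* We need the following result from [13]. It is (2.6), (2.7), (3.4) and (3.5) of that paper, applied to the universal deformation (1.12), (1.15) of the symplectic normal form (2.3).

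*Let $x\in\mathcal S_{g,N}(k)$ have $a$-number $1$. The complete local ring of $\mathcal A_{g,N}$ at $x$ has coordinates $t_{ij}=t_{ji}$, $1\le i,j\le g$, with the following properties.*

(a) *The complete local ring $R$ of $\mathcal S_{g,N}$ at $x$ is the quotient by the $t_{ij}$ with $i+j<g+2$.*

(b) *Over an algebraic closure of the fraction field of $R$, the Dieudonné module has a generator $e$ such that*
$$F^{2g}e=\sum_{n=1}^{2g}c_nF^{2g-n}e,\qquad c_n=c_n^0+\sum_{g-i+j=n}p^{\,j-1}[t_{ij}]^{\sigma^{g+1-j}} .$$
*Here $c_n^0\in W(k)$ has valuation at least $n/2$, and $c_{2g}^0$ has valuation exactly $g$.*

The elements $c_n^0$ are the coefficients of the same identity at the point $x$. The exact powers of $\sigma$ in (b) are essential for what follows.

(4.2) **Theorem.** *The point $U(\sigma^{-1}v_0)$ of $B$ is rational over $K$. It defines a dominant and separable rational map $f:S\dashrightarrow B_0$ to a connected component $B_0$ of $B$, and*
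$$K^{\rm perf}=k(B_0)(u_1,\dots,u_r)^{\rm perf}.$$

*Proof.* Choose $x\in S(k)$ with $a$-number $1$, lying on no other component. Let $R$ be as in (4.1), and let $L$ be its fraction field. Then $L$ is a separable extension of $K$. Extend $K\subset L$ to an embedding $\overline K\subset\overline L$. The generator $e$ of (4.1) becomes an element of $\Lambda\otimes W(\overline L)$. By (2.1), its leading term $\bar e$ is a nonzero multiple of $v_0$.

*First step: an equation for $\bar e$.* By (4.1)(a), $c_n$ has valuation at least $n/2$. We read the identity (4.1)(b) in $\mathrm{gr}^{2g}$. The terms with $n$ odd vanish there, and so do the terms with $i+j>g+2$. A variable with $i+j=g+2$ and $i=l+1$ occurs in the term $p^{g-l}[t_{ij}]^{\sigma^l}F^{2l}e$. Therefore
$$\sum_{l=0}^{g}s_l^{\,p^l}\,\sigma^{2l}\bar e=0, \tag{3}$$
where
$$s_0\in k^*,\qquad s_g=-1,\qquad s_l\in t_{l+1,\,g+1-l}+k\quad(0<l<g).$$

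The polynomial $\sum_l s_l^{p^l}Z^{p^{2l}}\in R[Z]$ has a unit as leading coefficient, and its derivative is the unit $s_0$. By Hensel's lemma all its roots lie in $R$. Hence $\bar e\in R^g$.

*Second step: the field of definition.* Write
$$U_i=U_i(\sigma^{-1}\bar e)=\operatorname{span}(\sigma^{-i}\bar e,\ \sigma^{2-i}\bar e,\ \dots,\ \sigma^{i-2}\bar e).$$
For $1\le i\le m$ put
$$z_i=\sum_{l=i}^{g}s_l^{\,p^{l-i}}\,\sigma^{2l-i}\bar e\ \in R^g .$$
Applying $\sigma^{-i}$ to (3), we find
$$z_i=-\sum_{l=0}^{i-1}s_l^{\,p^{l-i}}\,\sigma^{2l-i}\bar e .$$
The term with $l=0$ is a nonzero multiple of $\sigma^{-i}\bar e$, and the other terms lie in $\sigma U_{i-1}$. So $U_i$ is spanned by $\sigma U_{i-1}$ and $z_i$. By induction, $U_i$ has the basis
$$z_i,\ \sigma z_{i-1},\ \dots,\ \sigma^{i-1}z_1, \tag{4}$$
which consists of vectors in $R^g$.

Thus $U(\sigma^{-1}v_0)$ is rational over $L$. By (2.4) it is rational over $K^{\rm perf}$. Since $L/K$ is separable, $L\cap K^{\rm perf}=K$. This gives the rational map $f$.

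*Third step: the differential.* The variables $t_{l+1,g+1-l}$ with $1\le l\le m$ are $m$ distinct coordinates of $R$. Let $\partial_1,\dots,\partial_m$ be the corresponding partial derivatives.

In the sum defining $z_i$, every factor is a $p$-th power, except for the factor $s_i$ in the first term. Hence
$$\partial_l z_i=0\quad(l\ne i),\qquad \partial_iz_i=\sigma^i\bar e .$$
The other vectors in (4) are killed by all derivations. By (1.5) we have $\sigma^i\bar e\notin U_i$. So $df(\partial_l)$ moves $U_l$ nontrivially and fixes the other $U_i$.

It follows that $df$ has rank $m=\dim B$. Therefore $f$ is separable and dominates a component $B_0$. Finally $k(B_0)^{\rm perf}=k(v_0)^{\rm perf}$, since the flag and the line through $v_0$ determine each other. The last assertion now follows from (2.4). $\square$

(4.3) **Theorem.** *If $g\ge3$, then $S$ is not separably unirational. In particular it is neither rational nor stably rational.*

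*Proof.* By (3.2) there is a nonzero regular $m$-form on $B_0$. If $S$ were separably unirational, (4.2) would give a separable dominant rational map $\mathbb P^n\dashrightarrow B_0$. This map is defined outside a subset of codimension two. The form would then pull back to a nonzero regular $m$-form on $\mathbb P^n$, which is impossible. $\square$

## 5. Unirationality for even $g$

(5.1) *Additive polynomials.* Let $E$ be a perfect field of characteristic $p$. Let $\mathcal R=E[\phi,\phi^{-1}]$ be the skew Laurent polynomial ring with $\phi c=c^p\phi$. It acts on every perfect extension of $E$, with $\phi$ acting as the $p$-th power map. We use three standard facts.

- The ring $\mathcal R$ is left and right Euclidean. So every matrix over $\mathcal R$ can be made diagonal by invertible row and column operations [5, Ch. 3].
- The units of $\mathcal R$ are the nonzero monomials. Every other element has a nonzero root in $\overline E$.
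- The rule $(c\phi^i)^*=\phi^{-i}c$ defines an anti-involution of $\mathcal R$, Ore's adjoint [14]. We extend it to matrices by transposing.

Additive polynomials are related to the equations (2) in [2] as well.

(5.2) **Lemma.** *Let $g=2m\ge4$. Let $w=(x,y)$ be a general solution of* (2) *such that $k(w)$ has transcendence degree $m+1$ over $k$. Then $k(w)^{\rm perf}=k(y_1,\dots,y_m,u)^{\rm perf}$ for some element $u$.*

*Proof.* The equations (2) read
$$\sum_{a=1}^m\big(y_a^{q^i}x_a-y_ax_a^{q^i}\big)=0\qquad(1\le i\le m-1). \tag{5}$$
Regard them as equations in $x$. Their Jacobian matrix $(y_a^{q^i})$ has rank $m-1$, because $y$ is general. So $k(w)$ has transcendence degree at most $1$ over $k(y)$. It follows that $y_1,\dots,y_m$ are algebraically independent.

Put $E=k(y)^{\rm perf}$. Then (5) says that $\Phi x=0$, where $\Phi$ is the $(m-1)\times m$ matrix over $\mathcal R$ with entries
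$$\Phi_{ia}=y_a^{q^i}-y_a\phi^{2i}.$$
Write $\Phi=P\,(D\mid0)\,Q$, with $P$ and $Q$ invertible and $D$ diagonal of size $m-1$.

*Claim. The diagonal entries of $D$ are units.*

If not, the adjoint of one of them has a nonzero root in $\overline E$. Then there is a nonzero vector $z\in\overline E^{\,m-1}$ with $\Phi^*z=0$. Explicitly,
$$\sum_{i=1}^{m-1}\Big(z_i\,y_a^{q^i}-z_i^{q^{-i}}y_a^{q^{-i}}\Big)=0\qquad(1\le a\le m).$$
Raise this to the power $q^{m-1}$. We see that all the $y_a$ are roots of one nonzero polynomial with coefficients in $k(z_1,\dots,z_{m-1})$. This contradicts the algebraic independence of the $m$ elements $y_a$, and proves the claim.

By the claim, $Qx=(0,\dots,0,u)$ for some $u$. Since $Q$ is invertible over $\mathcal R$, we have $E(x)^{\rm perf}=E(u)^{\rm perf}$. $\square$

(5.3) **Theorem.** *If $g$ is even, there is a purely inseparable dominant rational map $\mathbb P^d\dashrightarrow S$. If $g=2$, then $S$ is rational.*

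*Proof.* For $g=2$, (2.4) says that $K^{\rm perf}$ is the perfect closure of a rational function field in one variable. Then $K$ is rational by Lüroth's theorem.

Let $g\ge4$, so that $r\ge1$, and put $w=u_1v_0$. The first coordinate of $v_0$ is $1$, hence $k(w)=k(v_0,u_1)$. By (2.4) this field has transcendence degree $m+1$. Now (2.4) and (5.2) give
$$K^{\rm perf}=k(y_1,\dots,y_m,u,u_2,\dots,u_r)^{\rm perf}.$$
There are $m+r=d$ generators on the right. Call them $T_1,\dots,T_d$; they are algebraically independent.

The field $K$ is finitely generated, so it lies in $k(T_1^{1/p^n},\dots,T_d^{1/p^n})$ for some $n$. This rational function field is purely inseparable over $K$. $\square$

## 6. The obstruction for odd $g$

Let $C$ be the smooth projective curve with affine equation $\beta^p+\beta+\alpha^{p+1}=0$. It is isomorphic to the Fermat curve of degree $p+1$, and has genus $p(p-1)/2\ge1$.

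(6.1) **Theorem.** *If $g=2m+1\ge3$, there is a dominant rational map $S\dashrightarrow C^m$. In particular $S$ is not unirational.*

*Proof.* Use the coordinates $(x,y,z)$ of (2.2). By (1.5), the space $U=U_m(v_0)$ projects isomorphically onto the $x$-coordinates. So it has a basis
$$w_i=\big(\epsilon_i,\ (\beta_{i1},\dots,\beta_{im}),\ \alpha_i\big)\qquad(1\le i\le m),$$
where $\epsilon_i$ is the $i$-th unit vector.

The entries $\alpha_i$ and $\beta_{ij}$ lie in $k(v_0)^{\rm perf}$. Conversely they determine $v_0$, because $U\cap\tau U\cap\dots\cap\tau^{m-1}U$ is the line spanned by $\sigma^{m-1}v_0$. By (2.4), the field $k(\alpha,\beta)$ therefore has transcendence degree $m$.

By (2) we have $b(U,\sigma U)=0$. This means
$$\beta_{ij}+\beta_{ji}^p+\alpha_i\alpha_j^p=0\qquad(1\le i,j\le m).$$
Combining the equations for $(i,j)$ and $(j,i)$ gives
$$\beta_{ij}^{p^2}-\beta_{ij}=\alpha_i\alpha_j^p-\alpha_j^p\alpha_i^{p^2}.$$
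So the $\beta_{ij}$ are algebraic over $k(\alpha)$, and $\alpha_1,\dots,\alpha_m$ are algebraically independent.

The pairs $(\alpha_i,\beta_{ii})$ are thus $m$ independent generic points of $C$, with coordinates in $K^{\rm perf}$. The curve $C$ is defined over $\mathbb F_p$. Raising all coordinates to a sufficiently high power of $p$ gives an embedding $k(C^m)\subset K$. $\square$

(6.2) *Remark.* The proof shows that the map to $C^m$ can be taken to be $f$ followed by a generically finite map $B_0\dashrightarrow C^m$. So for odd $g$, every rational curve through a general point of $S$ is contracted by $f$. By (4.2), the geometric generic fiber of $f$ is unirational. For even $g$, on the other hand, $B_0$ is itself unirational by (5.3).

## 7. Without a level structure

(7.1) **Theorem.** *Let $S_0$ be an irreducible component of the supersingular locus in the coarse moduli space $\mathcal A_g\otimes k$.*

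(a) *If $g$ is even, then $S_0$ is unirational.*

(b) *If $g\ge3$ and $p>\#\mathrm{GL}_{2g}(\mathbb F_3)$, then $S_0$ is not separably unirational.*

*Proof.* The variety $S_0$ is the image of a component $S$ with level structure. So (a) follows from (5.3).

For (b) take $N=3$, and let $\Delta\subset\mathrm{GL}_{2g}(\mathbb F_3)$ be the stabilizer of $S$. Its order is less than $p$, so $k(S_0)=K^\Delta$.

An element of $\Delta$ changes only the level structure of $X$. As in (2.4), it therefore moves $M$ by an automorphism of the polarized abelian variety $A$. This automorphism acts on $\mathrm{gr}^0$ by a matrix $\gamma\in\mathrm{GL}_g(\mathbb F_q)$ with $b(\gamma x,\gamma^{\sigma^g}y)=b(x,y)$. The rule $(U_i)\mapsto(\gamma^{\sigma^i}U_i)$ is an automorphism of $B$. Hence $\Delta$ acts on $B_0$, and $f$ is equivariant.

Let $\overline\Delta$ be the image of $\Delta$ in $\mathrm{Aut}(B_0)$, and choose a free orbit of $\overline\Delta$. It has at most $p-1$ points. By (3.2) there is a section of $\omega_{B_0}$ which is nonzero at exactly one of them. Summing over $\overline\Delta$ gives a nonzero invariant $m$-form on $B_0$. Its pull-back by $f$ descends to a nonzero rational $m$-form $\omega$ on $S_0$.

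Suppose there is a separable dominant rational map $\mathbb P^n\dashrightarrow S_0$. Let $T$ be the normalization of $\mathbb P^n$ in a compositum of $k(\mathbb P^n)$ and $K$ over $k(S_0)$. The pull-back of $\omega$ to $T$ comes from $B_0$, so it is regular in codimension one.

The covering $T\to\mathbb P^n$ is tame, and a form with a pole along a divisor keeps a pole under a tame covering. So $\omega$ pulls back to a nonzero regular $m$-form on $\mathbb P^n$. This is a contradiction. $\square$

(7.2) *Remark.* Without a level structure we have not decided which components are rational when $p$ is small, nor which are unirational when $g$ is odd. The obstructions used in (4.3) and (6.1) need not survive the quotient by $\Delta$.
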